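\documentclass[a4paper,11pt]{article}

\usepackage{amsthm,amsmath,amssymb,amsfonts}

\newcommand\cS{{\mathcal S}}
\newcommand\cT{{\mathcal T}}
\newcommand\cF{{\mathcal F}}
\newcommand\cD{{\mathcal D}}
\newcommand\cH{{\mathcal H}}
\newcommand\cL{{\mathcal L}}
\newcommand\cW{{\mathcal W}}
\newcommand\J{{\mathcal I}}
\newcommand\C{{\mathbb C}}
\newcommand\Z{{\mathbb Z}}
\newcommand\gR{{\mathfrak R}}
\newcommand\g{{\mathfrak g}}
\newcommand\bs{{\bf s}}
\newcommand\bt{{\bf t}}
\newcommand\la{\langle}
\newcommand\ra{\rangle}
\DeclareMathOperator{\sn}{sn}
\DeclareMathOperator{\cn}{cn}
\DeclareMathOperator{\dn}{dn}
\DeclareMathOperator{\Ord}{Ord}
\DeclareMathOperator{\ad}{ad}

\newtheorem{Def}{Definition}
\newtheorem{The}{Theorem}
\newtheorem{Pro}{Proposition}
\newtheorem{Lem}{Lemma}
\newenvironment{Prf}[1][Proof]{\noindent{\bf #1:}}{\hfill$\blacksquare$\par\medskip}

\begin{document}
\title{All rational recursion operators for the Viallet equation}
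\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We prove that the rational recursion operators of the Viallet equation (Adler's
equation Q4) form the function field of its elliptic curve, so that the two
operators studied by Mikhailov and Wang generate all of them. We construct these
operators explicitly, single out the weakly nonlocal ones, and relate the two
lattice directions by the addition law on the curve. We also find all rational
Hamiltonian operators for Yamilov's discretisation of the Krichever-Novikov
equation.
\end{abstract}

\section{Introduction}
A recursion operator \cite{olver} turns symmetries of an integrable equation into
further symmetries. Sums, products and inverses of recursion operators are
recursion operators too. For instance, the operator
$$\Re=D_x^2+4u+2u_xD_x^{-1}$$
of the Korteweg-de Vries equation comes with a whole field $\C(\Re)$, whose weakly
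nonlocal \cite{MN} members are the polynomials in $\Re$.

For elliptic models the affine line gives way to a cubic curve. Demskoi and
Sokolov \cite{DS08} discovered this for the weakly nonlocal recursion operators of
the Krichever-Novikov and Landau-Lifshitz equations. Carpentier \cite{carp} later
proved that the corresponding Hamiltonian operators of the Krichever-Novikov
equation are compatible. On the lattice, Mikhailov, Wang and Xenitidis
\cite{mwx1,mwx2} found a second order recursion operator $\gR$ for the Viallet
equation. Mikhailov and Wang \cite{MW} added a third order operator $\hat\gR$,
which commutes with $\gR$ and is tied to it by a cubic relation. Their theorem
produces a field of recursion operators, but does not say whether there are
others. This cannot be decided by a weakly nonlocal ansatz, since a hierarchy may
be generated by a rational operator that is not weakly nonlocal \cite{CMW1}.

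In this letter we show that there are no others. The rational recursion operators
correspond one-to-one to elliptic functions. We give formulae for them, compute
the orders of their denominators and determine which are weakly nonlocal. We
prove that the operators in the two lattice directions differ by a translation on
the curve. We then classify the rational Hamiltonian operators for Yamilov's
discretisation of the Krichever-Novikov equation, and show that none is local.

Several ideas in the proofs are borrowed. The Lax pair comes from
three-dimensional consistency \cite{nijhoff,BS}. Symmetries are obtained from
squared eigenfunctions and B\"acklund transformations, as in \cite{RS,adlerneg},
and recursion operators from the linearised Lax pair, as in \cite{marvan}. For the
Landau-Lifshitz equation, weakly nonlocal recursion operators were matched with
functions of the spectral parameter in \cite{DS08}. Habibullin and Khakimova
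\cite{HK} observed in other examples that the recursion operators in the two
directions of a hyperbolic equation come from one linear problem.

\section{The Viallet equation}
In this section we fix the notation, recall the results we need, and describe all
formal recursion operators by means of a Lax representation.

The Viallet equation \cite{viallet} is $Q=0$, where $Q$ is an irreducible
polynomial of the form
\begin{eqnarray}
Q&=&a_1u_{0,0}u_{1,0}u_{0,1}u_{1,1}
+a_2\big(u_{0,0}u_{1,0}(u_{0,1}+u_{1,1})+u_{0,1}u_{1,1}(u_{0,0}+u_{1,0})\big)\nonumber\\
&&+a_3(u_{0,0}u_{1,0}+u_{0,1}u_{1,1})+a_4(u_{1,0}u_{0,1}+u_{0,0}u_{1,1})\nonumber\\
&&+a_5(u_{0,0}u_{0,1}+u_{1,0}u_{1,1})+a_6(u_{0,0}+u_{1,0}+u_{0,1}+u_{1,1})+a_7 .\label{QV}
\end{eqnarray}
The shifts $\cS$ and $\cT$ raise the first and the second index respectively. The
field $\cF_Q$ of rational functions on solutions is freely generated by the
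variables $u_{n,0}$ and $u_{0,m}$. The variables $u_n=u_{n,0}$ generate a subfield
$\cF_\bs$, and for a function $f$ of the lattice variables we write
$f_j=\cS^j(f)$. We put
\begin{gather*}
h=Q\,\partial_{u_{0,1}}\partial_{u_{1,1}}Q-\partial_{u_{0,1}}Q\,\partial_{u_{1,1}}Q
=\sum_{i,j=0}^2c_{ij}u^iu_1^j,\qquad c_{ij}=c_{ji},\\
w=\frac1{u_1-u_{-1}},\qquad K^{(1)}=hw-\frac12\partial_{u_1}h,\qquad
\J=\frac1h\,\cS-\cS^{-1}\frac1h .
\end{gather*}
The relative invariants of $h$ are
$I_2=\frac23(c_{00}c_{22}-c_{01}c_{12}+c_{02}^2)+\frac1{12}c_{11}^2$ and
$I_3=\det(c_{ij})$. By $g_2,g_3$ we denote the modular invariants of the quartic
$(\partial_{u_1}h)^2-2h\,\partial_{u_1}^2h$, see \cite{ABS1}.

A difference operator $A$ is a Laurent polynomial in $\cS$. Its total order
$\Ord A$ is the highest exponent minus the lowest. Rational operators $B^{-1}A$
form a skew field, which we embed in the skew field of formal series
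$\sum_{j\le n}r^{(j)}\cS^j$. An operator is weakly nonlocal if it is a difference
operator plus finitely many terms $a(\cS-1)^{-1}\circ b$, with all coefficients in
$\cF_\bs$. The Fr\'echet derivative of $Q$ is
$D_Q=(Q_{u_{1,1}}\cS+Q_{u_{0,1}})(\cT+\Phi)$, where
$$\Phi=(Q_{u_{1,1}}\cS+Q_{u_{0,1}})^{-1}(Q_{u_{1,0}}\cS+Q_{u_{0,0}}).$$

\begin{Def}
A formal series $L$ over $\cF_Q$ is a {\em formal recursion operator} for
(\ref{QV}) if $\cT(L)\,\Phi=\Phi L$. If $L$ is also rational, it is a
{\em rational recursion operator}.
\end{Def}

For rational $L$ this means that $D_Q\circ L={\mathfrak P}\circ D_Q$ with a
rational ${\mathfrak P}$ (Theorem 1 in \cite{mwx1}). We shall use the following
results of \cite{mwx2,MW}. There are commuting weakly nonlocal operators
$$\gR=h_{-1}h\,w^2w_1^2\,\cS^2+\cdots,\qquad
\hat\gR=h_{-1}h\,h_1w^2w_1^2w_2^2\,\cS^3+\cdots,$$
with coefficients polynomial in $c_{ij},u_j,w_j$ and $1/h_j$, which are recursion
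operators both for (\ref{QV}) and for $u_t=K^{(1)}$. They satisfy
\begin{equation}\label{relation}
(2\hat\gR-I_3)^2=4(\gR+I_2)^3-g_2(\gR+I_2)-g_3 .
\end{equation}

For generic $a_i$ a M\"obius transformation takes (\ref{QV}) to Adler's equation
\cite{adler} in the Jacobi form
$Q_{\alpha,\beta}(u_{0,0},u_{1,0},u_{0,1},u_{1,1})=0$, see
\cite{viallet,hiet,ABS1}. Here
\begin{eqnarray*}
Q_{a,b}(x,y,v,\tilde v)&=&\sn a\,(xy+v\tilde v)-\sn b\,(xv+y\tilde v)-\sn(a-b)(x\tilde v+yv)\\
&&+\sn a\,\sn b\,\sn(a-b)(1+k^2xyv\tilde v),\qquad k^2\ne0,1 .
\end{eqnarray*}
This family is consistent around the cube \cite{hiet,ABS1}. Let $\Gamma$ be the
lattice formed by the zeros and poles of $\sn$, let $E=\C/\Gamma$, and let
$\wp,\zeta$ be the Weierstrass functions of $\Gamma$. Elliptic functions always
have period lattice $\Gamma$. {\em Except in Proposition \ref{degenerate}, we
assume that (\ref{QV}) is in the Jacobi form with
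$\alpha,\beta,\alpha-\beta\notin\Gamma$.}

The polynomial $P=Q_{a,b}(x,y,v,\tilde v)$ is invariant under
$(x,v)\leftrightarrow(y,\tilde v)$ and under $(x,y)\leftrightarrow(v,\tilde v)$.
By the addition theorem for $\sn$, its discriminants are
\begin{gather*}
PP_{v\tilde v}-P_vP_{\tilde v}=\rho\,h(x,y;a),\qquad
PP_{y\tilde v}-P_yP_{\tilde v}=-\rho\,h(x,v;b),\\
PP_{yv}-P_yP_v=\rho\,h(x,\tilde v;b-a),
\end{gather*}
where $\rho=\sn a\,\sn b\,\sn(b-a)$ and
$$h(x,y;a)=\frac1{\sn a}\left(x^2+y^2-2\cn a\,\dn a\;xy-\sn^2a\,(1+k^2x^2y^2)\right).$$
We scale $Q$ so that $h=h(u,u_1;\alpha)$. On $P=0$ these identities give
\begin{equation}\label{diff}
d\tilde v=\frac{h(x,\tilde v;b-a)}{h(x,v;b)}\,dv
+\frac{h(y,\tilde v;b)\,dx-h(x,\tilde v;b-a)\,dy}{h(x,y;a)} .
\end{equation}

Let $\g\cong{\mathfrak{sl}}_2$ be the space of polynomials $f(\xi)$ of degree at
most two, regarded as vector fields $f(\xi)\partial_\xi$. It carries the invariant
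form $\la f,g\ra=\frac12(fg''+f''g-f'g')$. The null vectors $\nu(x)=(\xi-x)^2$
satisfy $\la f,\nu(x)\ra=f(x)$. Define a symmetric map $H_\lambda$ of $\g$ by
$h(x,y;\lambda)=\la H_\lambda\nu(x),\nu(y)\ra$. It has the orthogonal eigenvectors
$k\xi^2-1$, $k\xi^2+1$, $\xi$, with the eigenvalues
$$\theta_{1,2}(\lambda)=\frac1{\sn\lambda}\pm k\sn\lambda,\qquad
\theta_3(\lambda)=\frac{\cn\lambda\,\dn\lambda}{\sn\lambda}.$$
These functions are odd, equal $\lambda^{-1}+O(\lambda)$ near zero, and are regular
outside $\Gamma$. A translation by a period changes an even number of their signs.
Hence $\theta_i^2=\wp-e_i$ with distinct constants $e_i$, and
$\theta_1\theta_2\theta_3=-\frac12\wp'$. In particular $H_\lambda$ always has rank
at least two, and
\begin{equation}\label{I23}
I_2=\tfrac13\operatorname{tr}H_\alpha^2=\wp(\alpha),\qquad I_3=2\det H_\alpha=-\wp'(\alpha).
\end{equation}
We also have
\begin{equation}\label{add}
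H_\lambda H_{\kappa-\lambda}=\big(\zeta(\kappa-\lambda)+\zeta(\lambda)-\zeta(\kappa)\big)H_\kappa-\partial_\kappa H_\kappa ,
\end{equation}
because both sides are elliptic in $\lambda$, with the same principal parts and the
same constant term at $\lambda=0$.

The equation $Q_{a,\kappa}(x,y,v,\tilde v)=0$ defines a M\"obius map
$v\mapsto\tilde v$. Let $M^a_\kappa(x,y)\in SO(\g)$ be the induced map of vector
fields. Its entries are quadratic in the coefficients of the M\"obius map, divided
by $\rho\,h(x,y;a)$, so they are regular for $\kappa\ne0,a$ in $E$. We have
$M^a_\kappa(y,x)=M^a_\kappa(x,y)^{-1}$, and (\ref{diff}) shows that
\begin{equation}\label{MH}
M^a_\kappa(x,y)H_\kappa\nu(x)=H_{\kappa-a}\nu(x),\qquad
M^a_\kappa(x,y)^{-1}H_\kappa\nu(y)=H_{\kappa-a}\nu(y).
\end{equation}
These two conditions determine the rotation $M^a_\kappa$. Therefore its entry
$(i,j)$ in the eigenbasis changes sign under $\Gamma$ in the same way as
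$\theta_i/\theta_j$.

\begin{Lem}\label{cube}
Let $Q_{a,b}(x_0,x_1,x_2,x_3)=0$. For any $\Psi_0\in\g$ put
$$\Psi_1=M^a_\kappa(x_0,x_1)\Psi_0,\quad \Psi_2=M^b_\kappa(x_0,x_2)\Psi_0,\quad
\Psi_3=M^b_\kappa(x_1,x_3)\Psi_1 .$$
Then $\Psi_3=M^a_\kappa(x_2,x_3)\Psi_2$, and the quantities
$\phi_i=\la H_\kappa\nu(x_i),\Psi_i\ra$ satisfy
$\sum_i\phi_i\,\partial_{x_i}Q_{a,b}=0$.
\end{Lem}
\begin{Prf}
The first claim is consistency around the cube. The second is linear in $\Psi_0$,
so we may take $\Psi_0=\nu(v_0)$ with generic $v_0$. Then $\Psi_i$ is proportional
to $\nu(v_i)$, where the $v_i$ form the top face of the cube over the $x_i$. Keep
the top face fixed and vary $x_0$. By consistency, the bottom face remains a
solution. Formula (\ref{diff}), with top and bottom exchanged, and (\ref{MH}) give
$$\frac{dx_1}{dx_0}=\frac{h(x_1,v_0;\kappa-a)}{h(x_0,v_0;\kappa)}=\frac{\phi_1}{\phi_0},$$
and likewise on the other edges. So $(\phi_i)$ is tangent to a curve of solutions.
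\end{Prf}

We write $M_\kappa=M^\alpha_\kappa(u,u_1)$, $N_\kappa=M^\beta_\kappa(u,u_{0,1})$ and
$p=H_\kappa\nu(u)$. Put $\kappa=\alpha+z$ and identify meromorphic functions of
$\kappa$ with their Laurent series in $z$. Since
$Q_{\alpha,\alpha}=\sn\alpha\,(x-\tilde v)(y-v)$, the equation
$$Q_{\alpha,\kappa}(u_{-1},u,v_{-1},v)=0,\qquad v=u_{-1}+O(z),$$
determines the coefficients of a series $v\in\cF_\bs[[z]]$ one after another. By
(\ref{diff}) and the symmetry of $P$, the derivative of $v$ with respect to
$v_{-1}$ is $h(u,v;\kappa)/h(u,v_{-1};z)=zh_{-1}w_{-1}^2+\cdots$. Hence
\begin{equation}\label{dv}
\frac{\partial v}{\partial u_{-m}}=z^{m-1}\prod_{j=1}^{m-1}h_{-j}w_{-j}^2+O(z^m)\ne0,\qquad m\ge1 .
\end{equation}
The solution $\tilde v$ of $Q_{\beta,\kappa}(u,u_{0,1},v,\tilde v)=0$ starts with
$u_{-1,1}$. By consistency it solves the equation that defines $\cT v$, so
$\tilde v=\cT v$. The vector ${\bf n}=\nu(v)/h(u,v;\kappa)$ therefore satisfies
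$M_\kappa{\bf n}=s\,\cS{\bf n}$ and $N_\kappa{\bf n}=\tau\,\cT{\bf n}$ with scalar
series $s$ and $\tau$. From $\la p,{\bf n}\ra=1$ and (\ref{MH}) we find
$$s=\frac{h(u_1,v;z)}{h(u,v;\kappa)}=\frac1{z\,h_{-1}w^2}+\cdots .$$

Introduce a symbol $\psi$ with $\cS\psi=s\psi$ and $\cT\psi=\tau\psi$, and let
$\cW=\cF_Q((z))\psi$ and $\Psi=\psi{\bf n}$. By Lemma \ref{cube}, the shifts commute
on $\cW$ and
\begin{equation}\label{lax}
\cS\Psi=M_\kappa\Psi,\qquad \cT\Psi=N_\kappa\Psi,\qquad \psi=\la p,\Psi\ra,\qquad D_Q\psi=0 .
\end{equation}
The series $\cS^j\psi/\psi$ starts with $z^{-j}$. Hence formal series act on $\cW$,
and $L\mapsto L\psi$ is a bijection from them onto $\cW$. For $\varphi\in\C((z))$ we
define $L_\varphi$ by
$$L_\varphi\psi=\varphi\psi .$$
The coefficients of $L_\varphi$ lie in $\cF_\bs$, and $\varphi\mapsto L_\varphi$
respects sums and products.

For a difference operator $A=\sum a^{(j)}\cS^j$ we put
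$A[\kappa]=\sum a^{(j)}(M_\kappa^{-1}\cS)^jp$. By (\ref{lax}),
$A\psi=\la A[\kappa],\Psi\ra$. The vector $A[\kappa]$ is regular for
$\kappa\ne0,\alpha$ in $E$. Its $i$-th component is $\theta_i(\kappa)$ times an
$\cF_Q$-linear combination of elliptic functions.

\begin{Lem}\label{indep}
Let the coefficients of $f\in\g\otimes\cF_Q((z))$ involve finitely many lattice
variables altogether. If $\la f,\Psi\ra=0$, then $f=0$. In particular, for
$\varphi\in\C((z))$ the equation $A\psi=\varphi B\psi$ is equivalent to
$A[\kappa]=\varphi B[\kappa]$.
\end{Lem}
\begin{Prf}
We have $f(v)=0$. Differentiate with respect to a variable $u_{-m}$ absent from $f$.
By (\ref{dv}) we get $f'(v)=0$, and then $f''(v)=0$.
\end{Prf}

\begin{Pro}\label{formal}
The formal recursion operators for (\ref{QV}) are exactly the series $L_\varphi$
with $\varphi\in\C((z))$.
\end{Pro}
\begin{Prf}
Since $\cT\psi=-\Phi\psi$, we have
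$\cT(L_\varphi)\Phi\psi=-\cT(L_\varphi\psi)=\varphi\,\Phi\psi=\Phi L_\varphi\psi$.
So $L_\varphi$ is a formal recursion operator.

We next show that every $F\in\cF_Q$ with $\cT F=F$ is constant. If $F$ depended on
$u_{0,m}$ with a maximal $m>0$, then $\cT F$ would depend on $u_{0,m+1}$. Negative
$m$ are excluded in the same way, so $F\in\cF_\bs$. Linearising $\cT F=F$ along
$\psi$ gives $\cT(D_F\psi)=D_F\psi$. By Lemma \ref{indep}, the vector
$f=D_F[\kappa]$ satisfies $\cT f=N_\kappa f$ identically in $\kappa$. Then
(\ref{MH}) yields
$$\la H_\kappa\nu(u_{0,1}),\cT f\ra=\la H_{\kappa-\beta}\nu(u_{0,1}),f\ra .$$
Suppose that $f=(\kappa-\beta)^jf^*+\cdots$ with $f^*\ne0$. The left side is
$O((\kappa-\beta)^j)$, while the right side starts with
$(\kappa-\beta)^{j-1}f^*(u_{0,1})$. This term is non-zero, because $f^*$ has
coefficients in $\cF_\bs$. Thus $f=0$, so that $D_F=0$ and $F\in\C$.

Now let $L$ be a formal recursion operator of order $n$. The ratio of the leading
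coefficients of $L$ and $L_{z^{-n}}$ is $\cT$-invariant, hence equal to a constant
$c$. We replace $L$ by $L-cL_{z^{-n}}$ and repeat.
\end{Prf}

\section{Rational recursion operators for the Viallet equation}
In this section we first construct two families of recursion operators, and then
prove that they generate all the rational ones.

For $\lambda\ne0,\alpha$ in $E$, let $q=H_\lambda\nu(u)$, $q^\top=\la q,\cdot\,\ra$
and $U=M_\lambda^{-1}\cS$. The first family is built from the rational operators
\begin{equation}\label{Hlambda}
\cH_\lambda=\tfrac12\,q^\top(1-U)^{-1}(1+U)\circ q .
\end{equation}
The second family corresponds to $\lambda=\alpha+\epsilon$ with a formal parameter
$\epsilon$. Let $\sigma$ be the reflection $u_n\mapsto u_{-n}$,
$\cS\mapsto\cS^{-1}$. Denote by $v^-$ and $r$ the series $v$ and $1/s$ with $z$
replaced by $\epsilon$, and put
$$v^+=\sigma(v^-),\quad {\bf e}=\frac{(\xi-v^+)(\xi-v^-)}{v^+-v^-},\quad
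K(\epsilon)=\la q,{\bf e}\ra,\quad \gamma=\frac{q(v^+)\,q(v^-)}{(v^+-v^-)^2}.$$
Then $K(0)=K^{(1)}$ and $r=O(\epsilon)$. We define weakly nonlocal operators
$\cH^{(n)}$ by
\begin{equation}\label{Heps}
\sum_{n\ge0}\epsilon^n\cH^{(n)}=K(\epsilon)(\cS-1)^{-1}(\cS+1)\circ K(\epsilon)
+\sum_{j\ge1}\left((r\cS)^j\circ\gamma-\gamma\,(\cS^{-1}\circ r)^j\right).
\end{equation}

\begin{The}\label{explicit}
{\rm (i)} For $\lambda\ne0,\alpha$ in $E$, the operator $(\cH^{(0)}-\cH_\lambda)\J$
is the first order recursion operator $L_\varphi$ with
$\varphi=\zeta(\kappa-\alpha)-\zeta(\kappa-\lambda)+\zeta(\alpha)-\zeta(\lambda)$.\\
{\rm (ii)} For $n\ge1$, the operator $\cH^{(n)}\J$ is the recursion operator
$L_{\varphi_n}$ of order $n+1$, where
$$\varphi_n=\frac1{n!}\left((-1)^{n-1}\wp^{(n-1)}(\kappa-\alpha)-\wp^{(n-1)}(\alpha)\right).$$
\end{The}
\begin{Prf}
Put $X=H_{\kappa-\lambda}\Psi$ and apply Lemma \ref{cube} to
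$Q_{\alpha,\lambda}(u,u_1,\xi,\tilde\xi)=0$. By (\ref{MH}), the four quantities
$\phi_i$ are $\psi,\psi_1,X(\xi),X_1(\tilde\xi)$. By (\ref{diff}) and (\ref{MH}),
the linearised equation reads
$$X_1-\frac{\psi}{h}\,q_1=M_\lambda\Big(X-\frac{\psi_1}{h}\,q\Big).$$
In terms of $\eta=\J\psi$ and $Y=X-\frac12(\psi_1/h+\psi_{-1}/h_{-1})\,q$ this is
\begin{equation}\label{Yeq}
(1-U)Y=\tfrac12(1+U)(q\eta).
\end{equation}
The product $\la q,q\ra$ does not depend on $\lambda$, since
$H_\lambda^2-\wp(\lambda)$ does not and $\nu(u)$ is null. So (\ref{add}) gives
\begin{equation}\label{qY}
\la q,Y\ra=\big(\zeta(\kappa-\lambda)+\zeta(\lambda)\big)\psi+\chi ,
\end{equation}
with $\chi\in\cW$ independent of $\lambda$. For fixed $\lambda\ne0,\alpha$, the left
side equals $\cH_\lambda\eta$ by (\ref{Yeq}).

Equations (\ref{Yeq}) and (\ref{qY}) are linear identities in $\Psi$ with
coefficients meromorphic in $\kappa$ and $\lambda$. We may therefore put
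$\lambda=\alpha+\epsilon$ and expand them in $\cW((\epsilon))$. Use the basis
${\bf e},{\bf n}^-,{\bf n}^+$, where ${\bf n}^\pm=\nu(v^\pm)/q(v^\pm)$. Its only
non-zero products are $\la{\bf e},{\bf e}\ra=-\frac12$ and
$\la{\bf n}^+,{\bf n}^-\ra=1/\gamma$, so
$$q=-2K(\epsilon)\,{\bf e}+\gamma\,({\bf n}^-+{\bf n}^+).$$
The M\"obius map sends $v^\pm$ to $v^\pm_1$, and thus
$M_\lambda{\bf e}=\cS{\bf e}$. As $M_\lambda$ is orthogonal, $U$ acts on the three
coordinates as $\cS$, $r\cS$ and $r^{-1}\gamma\,\cS\circ\gamma^{-1}$. We solve
(\ref{Yeq}) in each coordinate, expanding in powers of the second of these
operators and of the inverse of the third. This shows that $\la q,Y\ra$ is the
operator (\ref{Heps}) applied to $\eta$.

The coefficient of $\epsilon^n$ in (\ref{qY}) now gives (ii). Subtracting
(\ref{qY}) for fixed $\lambda$ from the coefficient of $\epsilon^0$ gives (i).
\end{Prf}

Theorem \ref{explicit} yields a formula for $L_\varphi$ for every non-constant
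elliptic function $\varphi$. For generic $c\in\C$ the zeros
$\lambda_1,\dots,\lambda_n$ of $\varphi-c$ are simple and differ from $0$ and
$\alpha$. Let $c_j$ be the residue of $1/(\varphi-c)$ at $\lambda_j$, and let $c_0$
be its value at $\kappa=0$. Then $c_1+\dots+c_n=0$ and
$1/(\varphi-c)=c_0+\sum c_j(\zeta(\kappa-\lambda_j)+\zeta(\lambda_j))$. Therefore
\begin{equation}\label{pf}
(L_\varphi-c)^{-1}=c_0+\sum_{j=1}^nc_j\,\cH_{\lambda_j}\J .
\end{equation}
Both $\sigma$ and formal conjugation take $U$ to $U^{-1}$. So both change the signs
of $\cH_\lambda$ and of $\J$, and (\ref{pf}) implies
\begin{equation}\label{parity}
\sigma(L_\varphi)=L_\varphi,\qquad L_\varphi^*\,\J=\J L_\varphi .
\end{equation}

Let $\cD=\cF_\bs[\cS,\cS^{-1}]$. For a rational operator $L$ over $\cF_\bs$, the left
ideal $\{B\in\cD\,|\,BL\in\cD\}$ is principal \cite{CMW1}. We call a generator of it
the {\em denominator} of $L$. We can now state our main result.

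\begin{The}\label{main}
{\rm (i)} The rational recursion operators for (\ref{QV}) are exactly the
$L_\varphi$ with $\varphi$ elliptic. Moreover $\gR=L_{\varphi_1}$ and
$\hat\gR=L_{\varphi_2}$, so they are exactly the rational functions of $\gR$ and
$\hat\gR$.\\
{\rm (ii)} Such an operator is weakly nonlocal if and only if $\varphi$ has no pole
on $E$ other than $\alpha$, that is, if and only if it is a polynomial in $\gR$ and
$\hat\gR$.\\
{\rm (iii)} If $\varphi$ has $n$ poles on $E$, counted with multiplicity, and $m$ of
them are at $\alpha$, then the denominator of $L_\varphi$ has total order $3n-2m$.
\end{The}

For the proof, let $V_\lambda$ be the space $\g\otimes\cF_\bs$, made into a
$\cD$-module by letting $\cS$ act as $U=M_\lambda^{-1}\cS$. An element of a
$\cD$-module is called {\em fixed} if $\cS$ leaves it unchanged.

\begin{Lem}\label{simple}
For $\lambda\ne0,\alpha$ in $E$, the fixed elements of $V_\lambda$ span at most a
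line. For all but finitely many $\lambda\in E$, the module $V_\lambda$ is simple.
\end{Lem}
\begin{Prf}
Let $l$ be a fixed vector or an invariant line, so that $\cS l=M_\lambda l$.
Comparing the extreme variables on both sides, we see that $l$ depends on $u$ only.
Thus $M_\lambda(u,u_1)\,l(u)=l(u_1)$. By (\ref{diff}),
$(\partial_{u_1}M_\lambda)M_\lambda^{-1}$ equals
$\ad\big(H_{\lambda-\alpha}\nu(u)/h\big)$ up to sign. Differentiate with respect to
$u_1$ and subtract the results for two values of $u$. The differences of the vectors
$\nu(u)/h$ span the plane orthogonal to $H_\alpha\nu(u_1)$. Let $\Pi$ be the image of
this plane under $H_{\lambda-\alpha}$. Then $\ad\Pi$ annihilates the vector
$l(u_1)$, or preserves the line $l(u_1)$.

Since $H_{\lambda-\alpha}$ has rank at least two, $\Pi\ne0$. The centraliser of a
non-zero element of $\g$ is a line, which proves the first claim.

If $V_\lambda$ is not simple, it contains an invariant line, because the orthogonal
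complement of an invariant plane is invariant. Outside three values of $\lambda$,
the map $H_{\lambda-\alpha}$ is invertible. Then $\Pi$ is a plane that stabilises a
line, so it is a Borel subalgebra. Its normal
$H_{\lambda-\alpha}^{-1}H_\alpha\nu(u_1)$ is therefore null for all $u_1$. Hence
$H_{\lambda-\alpha}^{-2}H_\alpha^2$ is scalar, which forces
$\wp(\lambda-\alpha)=\wp(\alpha)$.
\end{Prf}

\begin{Prf}[Proof of Theorem \ref{main}]
(i) For elliptic $\varphi$ the operator $L_\varphi$ is rational by (\ref{pf}).
Conversely, let $B^{-1}A$ be a rational recursion operator. By Proposition
\ref{formal} it equals $L_\varphi$ for some $\varphi\in\C((z))$. Lemma \ref{indep}
gives
\begin{equation}\label{AB}
A[\kappa]=\varphi\,B[\kappa],
\end{equation}
and $B[\kappa]\ne0$ because $B\psi\ne0$. Take a component of (\ref{AB}) in which
$B[\kappa]$ is non-zero, divide it by $\theta_i$, and expand it in a basis of $\cF_Q$
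over $\C$. This exhibits $\varphi$ as a ratio of elliptic functions. We identify
$\gR$ and $\hat\gR$ after proving (ii).

(ii) The functions with no pole outside $\alpha$ are spanned by
$1,\varphi_1,\varphi_2,\dots$. They give weakly nonlocal operators by Theorem
\ref{explicit}.

For the converse, let $\varphi$ be non-constant, let $B$ be the denominator of
$L_\varphi$, and put $A=BL_\varphi$ and $C=A-cB$, with $c$ as in (\ref{pf}). The left
side of (\ref{pf}) is $C^{-1}B$, and $C[\lambda_j]=0$ by (\ref{AB}). We need two
observations.

(a) If $G=\sum g^{(j)}\cS^j\in\cD$ and $G[\lambda]=0$, then $G\cH_\lambda\in\cD$.
Indeed, $\cS^j\circ q^\top=(U^jq)^\top U^j$. So
$G\circ q^\top=\sum g^{(j)}(U^jq)^\top(U^j-1)$, which is divisible by $1-U$ on the
right.

(b) If $L_\varphi$ is weakly nonlocal, then every quotient of $\cD/\cD B$ is spanned
by fixed elements. Indeed, write the nonlocal part as
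$\sum_{i=1}^da^{(i)}(\cS-1)^{-1}\circ b^{(i)}$, with the $a^{(i)}$ independent over
$\C$. The map $G\mapsto(Ga^{(1)},\dots,Ga^{(d)})$ takes $\cD$ onto $\cF_\bs^d$, since
the Casoratian is non-zero. If $G$ is in its kernel, then $GL_\varphi\in\cD$. So
$\cD/\cD B$ is a quotient of $\cF_\bs^d$.

Now let $L_\varphi$ be weakly nonlocal. If $\varphi$ has a pole at
$\lambda\ne0,\alpha$, then $B[\lambda]=0$ by (\ref{AB}). The submodule of $V_\lambda$
generated by $q$ is then a quotient of $\cD/\cD B$. By (b) and Lemma \ref{simple} it
is a line. This is impossible, as $q=H_\lambda\nu(u)$ and
$Uq=H_{\lambda-\alpha}\nu(u_1)$ are not proportional.

If $\varphi$ has a pole at $0$, then $c_0=0$. Multiplying (\ref{pf}) by $C$ and using
(a), we get $B\in\cD\J$. By (b), the module $\cD/\cD\J$ has a non-zero fixed element
$a+b\cS$. In this module $\cS^2=h_1/h$, so $b=a_1$ and $ah=a_2h_1$. Hence $aa_1h$ is a
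non-zero constant. Then $a$ depends on $u$ only, and $h$ is a function of $u$ times a
function of $u_1$. This contradicts $\operatorname{rank}H_\alpha\ge2$. So $\varphi$
has no pole outside $\alpha$.

In particular, in view of their leading coefficients, the operators $\gR+I_2$ and
$2\hat\gR-I_3$ correspond to functions of the form $\wp(z)+d_0$ and
$-\wp'(z)+d_1\wp(z)+d_2$. The odd part of (\ref{relation}) gives $d_1=d_2=0$, and the
coefficient of $\wp^2$ then gives $d_0=0$. By (\ref{I23}), $\gR=L_{\varphi_1}$ and
$\hat\gR=L_{\varphi_2}$. This completes (i) and (ii), and shows that $g_2,g_3$ are the
invariants of $\Gamma$.

(iii) Choose $c$ so that all the modules $V_{\lambda_j}$ are simple. Let $V$ be their
direct sum, and let ${\bf q}\in V$ have the components $H_{\lambda_j}\nu(u)$. The
operators $B$ and $C$ have no common left factor, so $C$ is the denominator of
$C^{-1}B$. By (a) and (\ref{pf}), the annihilator of ${\bf q}$ lies in $\cD C$. It
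also contains $C$. Hence $\Ord C=\dim\cD{\bf q}$.

Let $f$ be an elliptic function with no pole outside $\alpha$, and write
$L_f=B_f^{-1}A_f$, where $B_f$ is the denominator. Let $f{\bf q}$ have the components
$f(\lambda_j)H_{\lambda_j}\nu(u)$. By (\ref{AB}), $B_f(f{\bf q})=A_f{\bf q}$. By (b),
the class of $f{\bf q}$ generates a submodule of $V/\cD{\bf q}$ spanned by fixed
elements. But $V/\cD{\bf q}$ is a direct sum of simple three-dimensional modules and
has no non-zero fixed elements. Thus $f{\bf q}\in\cD{\bf q}$. The values
$f(\lambda_j)$ can be prescribed arbitrarily, so $\cD{\bf q}=V$ and $\Ord C=3n$.

Finally, the series $B^{-1}C=L_\varphi-c$ has order $m$. So the highest exponent of
$C$ exceeds that of $B$ by $m$. By (\ref{parity}), the lowest exponent of $C$ is
smaller than that of $B$ by $m$. Hence $\Ord B=3n-2m$.
\end{Prf}

For example, the formal roots $\gR^{1/2}$ and $\hat\gR^{1/3}$ constructed in
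\cite{MW} are not rational, because no elliptic function has degree one.

Exchanging the lattice directions replaces $\cS,\alpha,M_\kappa$ by
$\cT,\beta,N_\kappa$ and leaves $E$ and $H_\kappa$ unchanged. So the recursion
operators rational in $\cT$ also correspond to elliptic functions. We denote them by
$L^\bt_\varphi$. The counterpart $\gR^\bt$ of $\gR$ corresponds to
$\wp(\kappa-\beta)-\wp(\beta)$.

\begin{The}\label{two}
The operators $L^\bt_\varphi$ and $L_\varphi$ agree modulo the linearised equation.
That is, if $L^\bt_\varphi=B^{-1}A$, where $A,B$ are difference operators in $\cT$,
then $B\circ L_\varphi-A$ is a left multiple of $D_Q$. In particular
$$\gR^\bt\equiv\left(\frac{\hat\gR+\hat\mu-I_3}{\gR-\mu}\right)^2-\gR-\mu-2I_2-\wp(\beta),
\qquad \mu=\varphi_1(\beta),\quad\hat\mu=\varphi_2(\beta).$$
\end{The}
\begin{Prf}
We work in the ring of Laurent polynomials in $\cT$ whose coefficients are operators
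rational in $\cS$. Define $A[\kappa]$ and $B[\kappa]$ using $N_\kappa^{-1}\cT$ in
place of $M_\kappa^{-1}\cS$. Then (\ref{AB}), taken in the second direction, holds
identically in $\kappa$. Expand it at $\kappa=\alpha$ and pair it with $\Psi$. By
(\ref{lax}) we obtain $(B\circ L_\varphi-A)\psi=0$.

Modulo left multiples of $\cT+\Phi$, the operator $B\circ L_\varphi-A$ reduces to an
operator rational in $\cS$. The latter annihilates $\psi$, so it is zero. The formula
for $\gR^\bt$ is the addition theorem for $\wp\big((\kappa-\alpha)-(\beta-\alpha)\big)$.
\end{Prf}

\section{Yamilov's discretisation of the Krichever-Novikov equation}
The flow $u_t=K^{(1)}$ is Yamilov's discretisation of the Krichever-Novikov equation
(YdKN) \cite{yami}. Let $X_K$ be the evolutionary derivation with characteristic $K$,
and let $\cL_K$ be the Lie derivative along it, so that $\cL_KL=X_K(L)-[D_K,L]$. An
operator $L$ over $\cF_\bs$ is a recursion operator for YdKN if $\cL_{K^{(1)}}L=0$.
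Likewise, a Hamiltonian or symplectic operator belongs to YdKN if its Lie derivative
along $K^{(1)}$ vanishes. By \cite{mwx2}, $\J$ is a symplectic operator for YdKN, so
$\J^{-1}$ is a Hamiltonian one.

We use two results of Carpentier, Mikhailov and Wang. Difference operators $A,B$ form
a preHamiltonian pair if the image of each of their linear combinations is a Lie
subalgebra of $\cF_\bs$. In that case $AB^{-1}$ is Nijenhuis \cite{CMW1}. If moreover
$\cH$ is a rational Hamiltonian operator and $AB^{-1}\cH$ is skew-symmetric, then
$AB^{-1}\cH$ is Hamiltonian \cite{CMW2}.

\begin{The}\label{ydkn}
{\rm (i)} The rational recursion operators for YdKN are exactly the $L_\varphi$ with
$\varphi$ elliptic. All of them are Nijenhuis.\\
{\rm (ii)} The rational Hamiltonian operators for YdKN are exactly the operators
$L_\varphi\J^{-1}$ with $\varphi$ elliptic. Any two of them are compatible.\\
{\rm (iii)} No non-zero Hamiltonian operator for YdKN is a difference operator. The
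only symplectic difference operators for YdKN are the constant multiples of $\J$.
\end{The}
\begin{Prf}
(i) Each $L_\varphi$ is a rational function of $\gR$ and $\hat\gR$, hence a recursion
operator for YdKN. The leading term of the equation $\cL_{K^{(1)}}L=0$ determines the
leading coefficient of $L$ up to an $\cS$-invariant, that is constant, factor. As in
Proposition \ref{formal}, every solution is therefore $L_\varphi$ with
$\varphi\in\C((z))$. If it is rational, then $\varphi$ is elliptic by Theorem
\ref{main}.

We have $\cS{\bf e}=M_\lambda{\bf e}$ and $\cT{\bf e}=N_\lambda{\bf e}$ for
$\lambda=\alpha+\epsilon$. By Lemma \ref{cube}, the coefficients of $K(\epsilon)$ are
symmetries of (\ref{QV}). Their span ${\mathfrak a}$ is infinite-dimensional, because
by (\ref{dv})
$$\frac{\partial K(\epsilon)}{\partial u_{-m}}
=\frac{q(v^+)}{(v^+-v^-)^2}\,\frac{\partial v^-}{\partial u_{-m}}\ne0,\qquad m\ge1 .$$
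Let $K\in{\mathfrak a}$. Linearising $D_Q(K)=0$ along $\psi$ gives
$X_K(\Phi)=\cT(D_K)\Phi-\Phi D_K$. It follows that $\cL_KL_\varphi$ is a rational
recursion operator for (\ref{QV}), so it is even under $\sigma$ by (\ref{parity}). It
is also odd, since $\sigma(K)=-K$. Hence $\cL_KL_\varphi=0$.

Write $L_\varphi=AB^{-1}$ with $A,B\in\cD$ having no common right factor, and choose
$G,G'\in\cD$ with $GB+G'A=1$. Then $B(G+\varphi G')\psi=\psi$ and
$A(G+\varphi G')\psi=\varphi\psi$. By Lemma \ref{indep} these are identities between
vectors, which we may pair with ${\bf e}$ instead of $\Psi$. So the series
$(G+\varphi(\alpha+\epsilon)G')K(\epsilon)$ is mapped by $B$ to $K(\epsilon)$ and by
$A$ to $\varphi(\alpha+\epsilon)K(\epsilon)$. Its coefficients span an
infinite-dimensional space ${\mathfrak b}$ with
$A{\mathfrak b},B{\mathfrak b}\subset{\mathfrak a}$.

Let $C\ne0$ be a linear combination of $A$ and $B$, let $a\in{\mathfrak b}$, and put
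$K=Ca$. The equation $\cL_KL_\varphi=0$ reads
$$X_K(A)-D_KA=L_\varphi\big(X_K(B)-D_KB\big).$$
By the minimality of $B$ we have $X_K(B)-D_KB=BW$ with $W\in\cD$, and then
$X_K(C)-D_KC=CW$. Consequently the difference operator
$$b\mapsto X_{Ca}(C)\,b-X_{Cb}(C)\,a$$
lies in $C\cD$. The coordinates of its class in $\cD/C\cD$ are linear difference
expressions in $a$. They vanish on the infinite-dimensional space ${\mathfrak b}$, so
they vanish identically. Thus $[Ca,Cb]$ lies in the image of $C$ for all
$a,b\in\cF_\bs$. So $A,B$ form a preHamiltonian pair, and $L_\varphi$ is Nijenhuis.

(ii) The operator $L_\varphi\J^{-1}$ is skew-symmetric by (\ref{parity}). Hence it is
Hamiltonian by \cite{CMW2}. These operators form a linear space, so they are
compatible. Conversely, if $\cH$ is a rational Hamiltonian operator for YdKN, then
$\cH\J$ is a recursion operator, and (i) applies.

(iii) If $L_\varphi\J^{-1}\in\cD$, then $L_\varphi\in\cD$ and $3n-2m=0$. So $\varphi$
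is constant, and it vanishes because $\J^{-1}\notin\cD$. A symplectic difference
operator for YdKN has the form $\J L_\varphi$ by (i). The denominator of $L_\varphi$
then divides $\J$, so $3n-2m\le2$. If $\varphi$ is not constant, this forces $n=m=2$,
and $L_\varphi$ is weakly nonlocal with denominator $\J$. This is impossible, since we
saw that $\cD/\cD\J$ has no non-zero fixed element.
\end{Prf}

We finally drop the assumption that the curve is smooth. In this generality we claim
only the completeness of the field generated by $\gR$ and $\hat\gR$.

\begin{Pro}\label{degenerate}
For every $h\ne0$, each rational recursion operator for YdKN is a rational function
of $\gR$ and $\hat\gR$. The same holds for equation (\ref{QV}) whenever the
$\cT$-invariant elements of $\cF_Q$ are constant.
\end{Pro}
\begin{Prf}
Our constructions are covariant under M\"obius transformations and under the scaling
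$h\to ch$, $z\to z/c$. They therefore apply to a dense set of biquadratics $h$. Let
${\mathcal O}$ be the algebra generated by the $c_{ij}$ and by the shifts of $u$, $w$,
$1/h$ and $1/K^{(1)}$. Its elements can be specialised at any $h\ne0$, and identities
between them extend from the dense set to all such $h$.

The Laurent coefficients of $\wp(z)$, $H_z$ and $H_{\alpha+z}$ are polynomials in the
$c_{ij}$, because $H_z^2=H_\alpha^2+\wp(z)-I_2$ and
$\partial_\kappa H_\kappa=-\operatorname{adj}H_\kappa$. The same is true of
$\varphi_1=\wp(z)-I_2$ and $\varphi_2=\frac12(I_3-\wp'(z))$. The equation
$\hat\gR\gR^{-1}\psi=(\varphi_2/\varphi_1)\psi$ determines $s$ recursively, with
coefficients in ${\mathcal O}$. The vector ${\bf n}$ solves the linear system
$$\la p,{\bf n}\ra=1,\qquad \la H_z\nu(u_{\pm1}),{\bf n}\ra=\psi_{\pm1}/\psi ,$$
whose determinant starts with a non-zero constant times $z^{-2}K^{(1)}w^{-2}$. So
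${\bf n}$ and $v$ have coefficients in ${\mathcal O}$ as well. The identities
$\gR\psi=\varphi_1\psi$, $\hat\gR\psi=\varphi_2\psi$, ${\bf n}=\nu(v)/p(v)$ and
(\ref{dv}) then hold for all $h\ne0$. Hence so does Lemma \ref{indep}, and
$\psi_{-1},\psi,\psi_1$ are linearly independent over $\cF_Q\otimes\C((z))$.

In the elliptic case, Cramer's rule for the four vectors $\cS^l[\kappa]$,
$-1\le l\le2$, gives a linear relation between $\psi_{-1},\dots,\psi_2$. Its
coefficients are elliptic, with poles of bounded order at $0$ and $\alpha$ only.
Multiplication by a fixed power of $\varphi_1$ removes the poles at $0$. So a fixed
finite set of series $\varphi_1^i\varphi_2^j\psi_l$, with $i\ge0$ and $j\in\{0,1\}$,
is linearly dependent over $\cF_\bs$. This is expressed by the vanishing of minors, so
it holds for all $h\ne0$. By the independence above, $\psi_{-1}$ and $\psi_2$ both
occur in the resulting relation. Hence every $\psi_l$ is a combination of
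$\psi_{-1},\psi,\psi_1$ over $\cF_\bs(\varphi_1,\varphi_2)$.

Under either hypothesis, the comparison of leading coefficients shows that a rational
recursion operator $B^{-1}A$ equals $L_\varphi$ with $\varphi\in\C((z))$. Express
$A\psi=\varphi B\psi$ through $\psi_{-1},\psi,\psi_1$ and compare coefficients. We get
$\varphi\in\cF_Q(\varphi_1,\varphi_2)$. Clearing denominators and expanding in a basis
of $\cF_Q$ over $\C$ gives $\varphi\in\C(\varphi_1,\varphi_2)$. For YdKN the argument
is the same with $\cF_\bs$ in place of $\cF_Q$.
\end{Prf}

\end{document}
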